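\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}

\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Semigroup rings as atomic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{$2020$ Mathematics Subject Classification : 13A05, 13F15, 13F20, 20M25}
\thanks{Words and phrases : Semigroup ring, polynomial ring, atomic domain, maximal common divisor, weakly Krull domain}


\begin{abstract}
Let $D$ be an integral domain. We show that the atomicity of $D[X]$ does not imply the atomicity of $D[X,Y]$. This answers a question left open by Roitman in 1993. We also show that the phenomenon is confined to one indeterminate in the following sense. Let $\Gamma$ be a torsion-free monoid whose quotient group is of type $(0,0,0,\dots)$, and assume that $\Gamma$ is not isomorphic to $\{0\}$, $\N_0$, or $\Z$. Then $D[\Gamma]$ is atomic if and only if $D$ is an atomic MCD-domain and $\Gamma$ is an atomic MCD-monoid. Applications to affine and to weakly Krull semigroup rings are given.
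\end{abstract}
\maketitle

\section{Introduction}

An integral domain $D$ is called atomic if each of its nonzero nonunits is a product of finitely many irreducible elements (atoms). This is the basic hypothesis of factorization theory, since it says that no set of lengths is empty. Krull domains, noetherian domains and, more generally, domains with the ascending chain condition on principal ideals are atomic, but an atomic domain need not satisfy this chain condition \cite{gr74}. A common divisor $d$ of nonzero elements $a_1,\dots,a_r \in D$ is a maximal common divisor (MCD) if every common divisor of $a_1/d,\dots,a_r/d$ is a unit. We call $D$ an MCD-domain if every nonempty finite set of nonzero elements has an MCD.

Let $\Gamma$ be a torsion-free monoid with quotient group $G$. A central question about the semigroup ring $D[\Gamma]$ is how its factorization properties can be read off from $D$ and $\Gamma$ (see \cite{g84}). The answer was found by Gilmer and Parker for UFDs \cite{gp74}, by Chouinard for Krull domains \cite{c81}, and by Chang, Fadinger and Windisch for weakly Krull domains \cite{cfw22}; the last paper goes on to study the sets of lengths of such rings. In each of these characterizations, the condition imposed on $D$ is the same for all $\Gamma \neq \{0\}$, so it can be tested on the polynomial ring $D[X]$.

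Much less is known about atomicity itself. Anderson, Anderson and Zafrullah asked whether $D[X]$ is atomic whenever $D$ is \cite{aaz90}. In \cite{r93}, Roitman gave a counterexample, and he proved that the following statements are equivalent:

\vspace{.2cm}

(i) $D$ is an atomic MCD-domain,

(ii) every polynomial ring over $D$ is atomic, and

(iii) $D[X,Y]$ is atomic.

\vspace{.2cm}
\noindent
He left open whether one indeterminate suffices in (iii), that is, whether the atomicity of $D[X]$ implies that of $D[X,Y]$. To the best of our knowledge, this question has remained unanswered. On the side of the exponents, Coykendall and Gotti \cite{cg19} and Gotti and Rabinovitz \cite{gr25} found atomic monoids whose semigroup rings over fields are not atomic. We refer to \cite{cg24} for a survey.

Our main result is a negative answer to Roitman's question (Theorem \ref{main}). Precisely, for every field $k$ and every integer $n \geq 2$, we construct a local domain $D \supseteq k$ such that $D[X]$ is atomic, whereas $D[X,Y]$ has a nonzero nonunit that does not even divide a product of atoms. Moreover, any $n$ nonzero elements of $D$ have an MCD. Thus, the implication cannot be saved by requiring MCDs for sets of any fixed size.

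Like Roitman's example, our domain is obtained by repeatedly adjoining generic factorizations and generic common divisors; this method is due to him. What we add is a generic factorization of \emph{polynomials} into linear factors, together with a family of homomorphisms onto noetherian domains that survives the resulting algebraic extensions. The difference between one and two indeterminates then comes from a count of parameters. Up to a constant, a linear factor in one indeterminate depends on one parameter, while the irreducible polynomial $Y-\theta_1-\theta_2X$ depends on two.

We then characterize atomic semigroup rings under the assumption that $G$ is of type $(0,0,0,\dots)$. If $\Gamma$ is not isomorphic to $\{0\}$, $\N_0$, or $\Z$, then $D[\Gamma]$ is atomic if and only if $D$ is an atomic MCD-domain and $\Gamma$ is an atomic MCD-monoid (Theorem \ref{char}). By the main result, none of the three exceptions can be removed. In the last section, we deduce that there are exactly four possibilities for the class of affine monoids $\Gamma$ such that $D[\Gamma]$ is atomic, and we combine our results with \cite{cfw22} to describe atomic weakly Krull semigroup rings.

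\section{Definitions related to factorizations and monoids}

Throughout, $D$ denotes an integral domain, $K$ its quotient field, and $\N_0$ the additive monoid of nonnegative integers. Local rings are allowed to be non-noetherian.

\subsection{Atoms and maximal common divisors}
A monoid is a commutative cancellative semigroup with identity. A nonunit of a monoid $H$ is an {\it atom} if it is not a product of two nonunits, and $H$ is {\it atomic} if every nonunit is a product of atoms. If there is a bound on the number of factors in the factorizations of a nonunit $a$ into nonunits, then a longest such factorization consists of atoms.

Let $S$ be a nonempty finite subset of $H$. An {\it MCD} of $S$ is a common divisor $d$ of $S$ such that all common divisors of $d^{-1}S$ are units. Equivalently, $d$ is maximal with respect to divisibility among the common divisors of $S$. Hence, two sets with the same common divisors have the same MCDs. We say that $H$ is an {\it MCD-monoid} if each nonempty finite subset has an MCD. A monoid with the ascending chain condition on principal ideals is an atomic MCD-monoid. These notions are applied to $D$ by way of the monoid $D\setminus\{0\}$. For background on factorization theory, see \cite{GHK}.

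\subsection{Monoids of exponents}
The letter $\Gamma$ always stands for an additive monoid whose quotient group $G$ is torsion-free. The {\it rank} of $\Gamma$ is $\dim_{\Q}(\Q\otimes G)$. The group $G$ is {\it of type} $(0,0,0,\dots)$ if every ascending chain of its cyclic subgroups is stationary. Free abelian groups are of this type, and a group of this type and of rank one is cyclic. We call $\Gamma$ {\it affine} if it is finitely generated. An affine monoid has a free quotient group and satisfies the ascending chain condition on principal ideals. A {\it numerical monoid} is a submonoid of $\N_0$ with finite complement. If $G \cong \Z$, then $\Gamma$ is isomorphic to $\Z$ or to a numerical monoid.

\subsection{Semigroup rings}
The ring $D[\Gamma]$ is an integral domain \cite[Theorem 8.1]{g84}. If $f=\sum_{\gamma}a_\gamma X^\gamma \in D[\Gamma]$, then $\supp(f)=\{\gamma \mid a_\gamma \neq 0\}$, and $f$ is a {\it monomial} if $|\supp(f)|=1$. Since $\Gamma$ can be totally ordered \cite[Corollary 3.4]{g84}, each divisor of a monomial is a monomial. In particular, the units of $D[\Gamma]$ are the elements $aX^\gamma$ with $a$ invertible in $D$ and $\gamma$ invertible in $\Gamma$. We say that a nonzero $f \in D[\Gamma]$ is {\it indecomposable} if it is neither a monomial nor a product of two non-monomials of $D[\Gamma]$. If $G$ is of type $(0,0,0,\dots)$, then $K[G]$ is a UFD \cite[Theorem 14.16]{g84}. Ring homomorphisms are applied to polynomials, and to elements of semigroup rings, coefficientwise.

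\subsection{Weakly Krull domains}
Let $X^1(D)$ denote the set of prime ideals of $D$ of height one. Then $D$ is {\it weakly Krull} if $D=\bigcap_{P\in X^1(D)}D_P$ and each nonzero element of $D$ lies in at most finitely many $P \in X^1(D)$. Weakly Krull monoids, UMT-domains and UMT-monoids occur only in Corollary \ref{wk}, and we refer to \cite[Sections 1 and 2]{cfw22} for their definitions.

\section{Atomic domains; Preliminary Results}

We begin with three elementary facts. The first two are versions for semigroup rings of arguments used for polynomial rings in \cite{r93}.

\begin{lemma}\label{nec}
Assume that $D[\Gamma]$ is atomic.
\begin{enumerate}
\item $D$ and $\Gamma$ are atomic.
\item If $f \in D[\Gamma]$ is indecomposable, then the nonzero coefficients of $f$ have an MCD in $D$, and $\supp(f)$ has an MCD in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monomials form a divisor-closed submonoid of $D[\Gamma]\setminus\{0\}$, and this submonoid is isomorphic to $(D\setminus\{0\})\times\Gamma$.

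(2) In a factorization of $f$ into atoms, exactly one atom $h$ is not a monomial. Thus, $f=dX^\gamma h$ for some $d \in D$ and $\gamma \in \Gamma$. Every monomial dividing $h$ is a unit, so $d$ and $\gamma$ are the required MCDs.
\end{proof}

\begin{proposition}\label{suff}
Let $D$ be an atomic MCD-domain and $\Gamma$ be an atomic MCD-monoid, and assume that $G$ is of type $(0,0,0,\dots)$. Then $D[\Gamma]$ is atomic.
\end{proposition}

\begin{proof}
Each monomial is a unit or a product of atoms, because $D$ and $\Gamma$ are atomic. Let $f \in D[\Gamma]$ be a nonzero non-monomial. If $f=f_1\cdots f_r$ with non-monomials $f_i \in D[\Gamma]$, then $r$ is at most the number of prime factors of $f$ in the UFD $K[G]$. Choose such a factorization with $r$ maximal, so that each $f_i$ is indecomposable. Write $f_i=d_iX^{\gamma_i}h_i$, where $d_i$ is an MCD of the nonzero coefficients of $f_i$ and $\gamma_i$ is an MCD of $\supp(f_i)$. Then $h_i \in D[\Gamma]$ is indecomposable and is not divisible by a nonunit monomial. Hence, $h_i$ is an atom.
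\end{proof}

\begin{lemma}\label{laurent}
$D[X]$ is atomic if and only if $D[X,X^{-1}]$ is atomic.
\end{lemma}

\begin{proof}
Let $H$ be the multiplicative monoid of polynomials over $D$ with nonzero constant term. Then $D[X]\setminus\{0\}\cong H\times\N_0$ and $D[X,X^{-1}]\setminus\{0\}\cong H\times\Z$, and each of these monoids is atomic if and only if $H$ is.
\end{proof}

\section{Atomic polynomial rings}

This section is devoted to the main result. The following lemma allows us to split a polynomial without disturbing any homomorphism that annihilates it.

\begin{lemma}\label{generic}
Let $B$ be a subring of a field $\Omega$, let $0 \neq f \in B[X]$, and let $f=g_1\cdots g_s$ with $s \geq 2$ and $g_i \in \Omega[X]$. Let $z_1,\dots,z_{s-1}$ be indeterminates over $\Omega$, and put
$$z_s=(z_1\cdots z_{s-1})^{-1} \quad\text{and}\quad h_i=z_ig_i \ \text{ for } i=1,\dots,s,$$
so that $f=h_1\cdots h_s$. Let $B'$ be the subring of $\Omega(z_1,\dots,z_{s-1})$ generated by $B$ and the coefficients of $h_1,\dots,h_s$. Let $\chi \colon B \to L$ be a homomorphism into an algebraically closed field such that $\chi(f)=0$.
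\begin{enumerate}
\item $\chi$ extends to a homomorphism $\chi' \colon B' \to L$ such that $\chi'(h_j)=0$ for all $j$.
\item Let $T$ be an indeterminate over $L$ and $1 \leq i \leq s$. Then $\chi$ extends to a homomorphism $\psi_i \colon B' \to L[T]$ such that $\psi_i(h_j)=0$ for $j \neq i$ and $\psi_i(h_i)=Tu_i$, where $u_i \in L[X]$ has a coefficient equal to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 5.19 and Theorem 5.21]{am69}, $\chi$ extends to a homomorphism $V \to L$, again denoted by $\chi$, where $V \supseteq B$ is a valuation ring of $\Omega$ and $\ker\chi$ is the maximal ideal of $V$. Let $b_i$ be a coefficient of $g_i$ of smallest value. Then $w_i=g_i/b_i$ lies in $V[X]$ and has a coefficient equal to $1$. Put $u_i=\chi(w_i)$ and $b=b_1\cdots b_s$, so that $f=bw_1\cdots w_s$. Since $u_1\cdots u_s \neq 0$, some coefficient of $w_1\cdots w_s$ is a unit of $V$, whence $b \in V$. Now $0=\chi(f)=\chi(b)u_1\cdots u_s$ shows that $\chi(b)=0$.

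Let $y_i=b_iz_i$. Then $h_i=y_iw_i$, and hence $B' \subseteq V[y_1,\dots,y_s]$. As $y_1\cdots y_s=b$, there is a surjective homomorphism of $V$-algebras
$$V[T_1,\dots,T_s]/(T_1\cdots T_s-b) \longrightarrow V[y_1,\dots,y_s], \qquad T_i \mapsto y_i.$$
The ring on the left is spanned over $V$ by the products $T_1^{e_1}\cdots T_s^{e_s}$ with $\min_i e_i=0$. Their images are nonzero $\Omega$-multiples of pairwise distinct Laurent monomials in $z_1,\dots,z_{s-1}$, so they are linearly independent over $V$. Thus, the map is an isomorphism. Since $\chi(b)=0$ and $s \geq 2$, we may therefore extend $\chi$ to $V[y_1,\dots,y_s]$ by sending all $y_j$ to $0$, or by sending $y_i$ to $T$ and the other $y_j$ to $0$. The restrictions of these maps to $B'$ are $\chi'$ and $\psi_i$.
\end{proof}

For the rest of this section, we fix a field $k$ and an integer $n \geq 2$, and all homomorphisms are homomorphisms of $k$-algebras. Let
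$$A_0=k[t_0,t_1,\dots,t_n]$$
be a polynomial ring, and let $\theta_j=t_j/t_0$ for $j=1,\dots,n$. If $A$ is an integral domain containing $A_0$, then $A[\theta]$ denotes the subring $A[\theta_1,\dots,\theta_n]$ of the quotient field of $A$.

\begin{definition}\label{stage}
{\em A {\em stage} consists of an integral domain $A \supseteq A_0$, an index set $\Lambda$ with a distinguished element $0$, and homomorphisms $\varphi_\lambda \colon A[\theta] \to L_\lambda$ ($\lambda \in \Lambda$) into algebraically closed fields, such that
\begin{enumerate}
\item[(S1)] $\varphi_0(A)=k$, and $\varphi_0(\theta_1),\dots,\varphi_0(\theta_n)$ are algebraically independent over $k$;
\item[(S2)] for each $\lambda$, the $k$-algebra $\varphi_\lambda(A)$ is finitely generated and $A\cap\ker\varphi_\lambda \subseteq \ker\varphi_0$;
\item[(S3)] for each $\lambda$, at least one of $\varphi_\lambda(\theta_1),\dots,\varphi_\lambda(\theta_n)$ is transcendental over the quotient field of $\varphi_\lambda(A)$.
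\end{enumerate}
A polynomial $f \in A[X]$ is {\em visible} if $\varphi_\lambda(f) \neq 0$ for some $\lambda \in \Lambda$, and {\em invisible} otherwise. A stage $(A',(\varphi'_\lambda)_{\lambda\in\Lambda'})$ is an {\em extension} of $(A,(\varphi_\lambda)_{\lambda\in\Lambda})$ if $A \subseteq A'$, $\Lambda \subseteq \Lambda'$ with the same distinguished element, and for each $\lambda \in \Lambda$, the map $\varphi'_\lambda \colon A'[\theta] \to L_\lambda$ extends $\varphi_\lambda$ and satisfies $\varphi'_\lambda(A')=\varphi_\lambda(A)$.}
\end{definition}

Stages exist. Indeed, $A_0[\theta]=k[t_0,\theta_1,\dots,\theta_n]$ is a polynomial ring, and we can take $A=A_0$, $\Lambda=\{0\}$, and the homomorphism $\varphi_0$ into an algebraic closure of $k(\theta_1,\dots,\theta_n)$ given by $t_0 \mapsto 0$ and $\theta_j \mapsto \theta_j$. A visible polynomial stays visible in every extension. Also, since the rings $\varphi_\lambda(A)$ do not grow in extensions, the union of a chain of extensions is a stage that extends each member of the chain.

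\begin{lemma}\label{step}
Let $(A,(\varphi_\lambda)_{\lambda\in\Lambda})$ be a stage, $\Omega$ be an algebraic closure of the quotient field of $A$, and $f \in A[X]$ be nonzero and invisible. Let $f=g_1\cdots g_s$ with $s \geq 2$ and $g_i \in \Omega[X]$. Then there are an extension $(A',(\varphi'_\lambda)_{\lambda\in\Lambda'})$ and a factorization $f=h_1\cdots h_s$ in $A'[X]$ such that
\begin{enumerate}
\item $\deg h_i=\deg g_i$ and $\varphi'_0(h_i)=0$ for all $i$,
\item $h_i$ is visible whenever $g_i$ has at most $n$ nonzero coefficients, and
\item $f$ is still invisible.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{generic} with $B=A[\theta]$. Let $A'$ be the ring generated by $A$ and the coefficients of $h_1,\dots,h_s$, and let $J$ be the ideal of $A'$ generated by these coefficients. Then $A'$ is an integral domain, $A'=A+J$, and $A'[\theta]=B'$.

Let $\lambda \in \Lambda$. Since $\varphi_\lambda(f)=0$, Lemma \ref{generic}(1) gives an extension $\varphi'_\lambda \colon A'[\theta] \to L_\lambda$ of $\varphi_\lambda$ that annihilates $J$. Hence, $\varphi'_\lambda(A')=\varphi_\lambda(A)$. If $a \in A$, $x \in J$ and $\varphi'_\lambda(a+x)=0$, then $\varphi_\lambda(a)=0$, and so $\varphi'_0(a+x)=\varphi_0(a)=0$. Thus, (S1)--(S3) hold for the indices in $\Lambda$, and (1) holds as well.

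Now, for each $i$ such that $g_i$ has at most $n$ nonzero coefficients, we add one further map to the family. It is the extension $\psi_i \colon A'[\theta] \to L_0[T]$ of $\varphi_0$ given by Lemma \ref{generic}(2), regarded as a map into an algebraic closure of $L_0(T)$. The composition of $\psi_i$ with the substitution $T \mapsto 0$ is $\varphi'_0$, so $\ker\psi_i \subseteq \ker\varphi'_0$. Since $\psi_i(A)=k$, the $k$-algebra $\psi_i(A')$ is generated by the coefficients of $Tu_i$. This proves (S2) for $\psi_i$. Moreover, at most $n$ of these coefficients are nonzero and one of them is $T$. Hence, the quotient field of $\psi_i(A')$ contains $T$ and has transcendence degree at most $n$ over $k$. On the other hand, the $n+1$ elements
$$T,\ \varphi_0(\theta_1),\ \dots,\ \varphi_0(\theta_n)$$
are algebraically independent over $k$ by (S1). Therefore, some $\psi_i(\theta_j)=\varphi_0(\theta_j)$ is transcendental over that field, which is (S3). We have thus obtained an extension of the given stage. Finally, (2) holds because $\psi_i(h_i)=Tu_i \neq 0$, and (3) holds because $\psi_i(f)=\varphi_0(f)=0$.
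\end{proof}

\begin{proposition}\label{limit}
There is a stage $(A,(\varphi_\lambda)_{\lambda\in\Lambda})$ in which every nonzero invisible polynomial $f \in A[X]$ has the following two properties.
\begin{enumerate}
\item[(a)] $f$ is a product of visible polynomials of $A[X]$.
\item[(b)] $f=dh$ for some $d \in A$ and $h \in A[X]$, where $\varphi_0(d)=0$, and where $h$ is visible if $f$ has at most $n$ nonzero coefficients.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a nonzero polynomial {\it settled} at a stage if it is visible or satisfies both (a) and (b). A settled polynomial remains settled in every extension.

Let $f$ be nonzero and invisible at some stage. Over the algebraically closed field $\Omega$ of Lemma \ref{step}, we can write $f=g_1\cdots g_s$ with $\deg g_i \leq 1$ for all $i$, and we may assume $s \geq 2$ by appending a factor $1$. Each $g_i$ has at most $2 \leq n$ nonzero coefficients. Hence, Lemma \ref{step} gives an extension in which $f$ satisfies (a) and is still invisible. A second application of Lemma \ref{step}, to the factorization $f=1\cdot f$, gives a further extension in which $f$ also satisfies (b). Thus, each nonzero polynomial is settled in some extension.

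Given a stage with ring $A_m$, well-order the nonzero polynomials of $A_m[X]$ and settle them one after the other, taking unions at limit ordinals and at the end. This produces an extension, with ring $A_{m+1}$, in which all of them are settled. Starting from the stage on $A_0$ described after Definition \ref{stage}, we obtain a chain of stages on rings $A_0 \subseteq A_1 \subseteq \cdots$. In its union, every nonzero polynomial is settled.
\end{proof}

We are now ready to prove the main result.

\begin{theorem}\label{main}
Let $k$ be a field and $n \geq 2$ be an integer. Then there is a local integral domain $D$ containing $k$ with the following properties.
\begin{enumerate}
\item $D[X]$ is atomic.
\item Any $n$ nonzero elements of $D$ have an MCD, but there are $n+1$ nonzero elements of $D$ that have no MCD.
\item If $\Gamma$ is any torsion-free monoid of rank at least two, then $D[\Gamma]$ has a nonzero nonunit that does not divide any product of atoms.
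\end{enumerate}
In particular, $D[X]$ is atomic and $D[X,Y]$ is not.
\end{theorem}

\begin{proof}
Let $(A,(\varphi_\lambda)_{\lambda\in\Lambda})$ be as in Proposition \ref{limit}. By (S1), $\m=A\cap\ker\varphi_0$ is a maximal ideal of $A$. We put
$$D=A_{\m}.$$
By (S2), no $\varphi_\lambda$ annihilates an element of $A\setminus\m$, so each $\varphi_\lambda$ extends to $D[\theta]$. The ring $\varphi_\lambda(D)$ is a localization of $\varphi_\lambda(A)$ and a homomorphic image of $D$. Hence, it is a noetherian local domain with maximal ideal $\varphi_\lambda(\m D)$. We call $f \in D[X]$ visible if $\varphi_\lambda(f) \neq 0$ for some $\lambda$. Each polynomial over $D$ is the product of a polynomial over $A$ and a unit of $D$. Therefore, (a) and (b) of Proposition \ref{limit} hold for the nonzero invisible polynomials of $D[X]$, with $D$ in place of $A$, and the element $d$ in (b) is a nonunit of $D$.

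\vspace{.2cm}
\noindent
{\bf Claim 1.} A visible polynomial $h \in D[X]$ is a unit or a product of atoms of $D[X]$, and its nonzero coefficients have an MCD.

\vspace{.2cm}
Choose a coefficient $c$ of $h$ and an index $\lambda$ with $\varphi_\lambda(c) \neq 0$. By Krull's intersection theorem, $\varphi_\lambda(c) \notin \varphi_\lambda(\m D)^{e+1}$ for some $e \geq 0$. Hence, no product of more than $e$ nonunits of $D$ divides $h$. A factorization of $h$ into nonunits of $D[X]$ thus has at most $e+\deg h$ factors, which gives the first assertion. For the second, take a product of as many nonunits of $D$ as possible (perhaps none) that divides $h$.

\vspace{.2cm}
\noindent
{\bf Claim 2.} If finitely many nonzero elements of $D$ are annihilated by every $\varphi_\lambda$, then they have a nonunit common divisor.

\vspace{.2cm}
Indeed, they are the coefficients of an invisible polynomial, and (b) applies.

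\vspace{.2cm}
Next, let $U$ be an indeterminate and $q=\theta_1+\theta_2U+\cdots+\theta_nU^{n-1} \in D[\theta][U]$.

\vspace{.2cm}
\noindent
{\bf Claim 3.} Let $Z$ be a finite (possibly empty) set of further indeterminates, and let $F \in D[U,Y,Z]$ satisfy $F(U,q,Z)=0$. Then $\varphi_\lambda(F)=0$ for every $\lambda$.

\vspace{.2cm}
Let $E$ be the algebraic closure in $L_\lambda$ of the quotient field of $\varphi_\lambda(D)$. By (S3), some coefficient $x$ of $\varphi_\lambda(q)$ is transcendental over $E$. We extend $x$ to a transcendence basis of $L_\lambda$ over $E$. As $L_\lambda$ is algebraically closed, we see that for each $c \in E$ there is an $E$-automorphism $\sigma_c$ of $L_\lambda$ with $\sigma_c(x)=x+c$. Regard $\varphi_\lambda(F)$ as a polynomial in $Y$ over the integral domain $L_\lambda[U,Z]$. It has the root $\varphi_\lambda(q)$ and is fixed by every $\sigma_c$. Hence, it has the pairwise distinct roots $\sigma_c(\varphi_\lambda(q))$, where $c$ runs through the infinite field $E$. Thus, $\varphi_\lambda(F)=0$.

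\vspace{.2cm}
(1) Every nonzero polynomial of $D[X]$ is visible or, by (a), a product of visible polynomials. Hence, $D[X]$ is atomic by Claim 1.

(2) Let $f \in D[X]$ have exactly $n$ nonzero coefficients. By (b), we can write $f=dh$ with $d \in D$ and $h$ visible, where $d=1$ if $f$ itself is visible. By Claim 1, the nonzero coefficients of $h$ have an MCD $d'$, and then $dd'$ is an MCD of those of $f$. Thus, any $n$ nonzero elements have an MCD. Now let
$$p=t_0(Y-q)=t_0Y-t_1-t_2U-\cdots-t_nU^{n-1} \in D[U,Y].$$
If $d$ is a common divisor of $t_0,\dots,t_n$, then Claim 3 applies to $p/d$, so $t_0/d,\dots,t_n/d$ have a nonunit common divisor by Claim 2. Therefore, $t_0,\dots,t_n$ have no MCD.

(3) Choose $\alpha,\beta \in \Gamma$ linearly independent over $\Z$, and identify $U$ with $X^\alpha$ and $Y$ with $X^\beta$. Then $p$ is a nonzero nonunit of $D[\Gamma]$. Assume to the contrary that
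$$pH=F_1\cdots F_m$$
for some $H \in D[\Gamma]$ and atoms $F_1,\dots,F_m$ of $D[\Gamma]$. Let $G_0$ be the subgroup of $G$ generated by $\alpha$, $\beta$ and the supports of $H,F_1,\dots,F_m$. Extend $\alpha,\beta$ to a maximal linearly independent subset of $G_0$. This set is a basis of a subgroup $G_1$ of finite index $e$ in $G_0$, and $D[G_1]$ is a Laurent polynomial ring over $D$ in $U$, $Y$ and a finite set $Z$ of further indeterminates. A set of coset representatives gives a basis of $D[G_0]$ over $D[G_1]$. For $F \in D[G_0]$, let $N(F) \in D[G_1]$ be the determinant of the multiplication by $F$. Then
$$p^eN(H)=N(F_1)\cdots N(F_m).$$
The substitution $Y \mapsto q$ defines a homomorphism $\varepsilon \colon K[G_1] \to K(U,Z)$ with $\varepsilon(p)=0$. Hence, $\varepsilon(N(F_i))=0$ for some $i$.

Let $\lambda \in \Lambda$. We multiply $N(F_i)$ by a product of powers of the indeterminates to make it a polynomial, and Claim 3 yields $\varphi_\lambda(N(F_i))=0$. But $\varphi_\lambda(N(F_i))$ is the determinant of the multiplication by $\varphi_\lambda(F_i)$ on the free $L_\lambda[G_1]$-module $L_\lambda[G_0]$, so this multiplication is not injective. Since $L_\lambda[G_0]$ is an integral domain, $\varphi_\lambda(F_i)=0$. As this holds for all $\lambda$, Claim 2 shows that $F_i=dF'$ for a nonunit $d$ of $D$ and some $F' \in D[\Gamma]$. Since $F_i$ is an atom, $F'$ is a unit, and so $F_i$ is a monomial. Then $F_i$ is a unit of $K[G_0]$, whence $N(F_i)$ is a unit of $K[G_1]$. This contradicts $\varepsilon(N(F_i))=0$.
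\end{proof}

\begin{remark}
{\em If $D[X]$ is atomic, then any two nonzero elements $a,b \in D$ have an MCD, by Lemma \ref{nec}(2) applied to $aX+b$. Theorem \ref{main} with $n=2$ shows that this does not extend to three elements.}
\end{remark}

\section{Atomic semigroup rings}

We next show that, among the monoids whose quotient group is of type $(0,0,0,\dots)$, no monoid other than $\{0\}$, $\N_0$ and $\Z$ behaves as in Theorem \ref{main}(1). In view of Lemma \ref{nec}(2), we need indecomposable elements whose coefficients and exponents generate prescribed ideals.

\begin{lemma}\label{ranktwo}
Assume that $\Gamma$ has rank at least two and that $G$ is of type $(0,0,0,\dots)$. Let $a_1,\dots,a_r \in D$ be nonzero, and let $S=\{s_1,\dots,s_r\}$ be a set of $r \geq 1$ elements of $\Gamma$. Then there is an indecomposable $f \in D[\Gamma]$ such that the coefficients of $f$ generate the ideal $(a_1,\dots,a_r)$ and $S \subseteq \supp(f) \subseteq S+\Gamma$.
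\end{lemma}

\begin{proof}
Choose linearly independent $\beta_1,\beta_2 \in \Gamma$ and a homomorphism $\ell \colon G \to \Q$ with $\ell(\beta_1)=1$ and $\ell(\beta_2)=-1$. Let $\alpha \in \Gamma$ be a positive multiple of $\beta_1+\beta_2$ such that $S \cap (S+\alpha)=\emptyset$. By the assumption on $G$, the element $\alpha$ lies in a maximal cyclic subgroup $\Z\alpha'$ of $G$. Note that $\ell(\alpha')=0$. Write $\alpha'=u-v$ with $u,v \in \Gamma$, and put
$$\delta=s_1+N\beta_1 \quad\text{and}\quad \eta=s_1+v+N\beta_2,$$
where the positive integer $N$ is so large that $\ell(\eta)<\ell(s_i)<\ell(\delta)$ for all $i$. Then $\delta$, $\eta$ and $\eta+\alpha'$ belong to $S+\Gamma$. Define
$$f=a_1X^{\delta}+(1-X^{\alpha})\sum_{i=1}^r a_iX^{s_i}+a_1(1-X^{\alpha'})X^{\eta}.$$
The exponents $\delta$, $s_i$, $s_i+\alpha$, $\eta$, $\eta+\alpha'$ are pairwise distinct, so the assertions on the coefficients and on the support of $f$ hold.

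Let $f=gh$ with $g,h \in D[\Gamma]$, and let $G_0$ be a finitely generated subgroup of $G$ containing $\alpha'$ and the supports of $f$, $g$ and $h$. Put $G'=G_0\cap\ker\ell$. Then $G_0=G'\oplus\Z\gamma$ for some $\gamma$ with $\ell(\gamma)>0$, so $K[G_0]$ is the ring of Laurent polynomials in $Y=X^\gamma$ over the UFD $K[G']$. By the maximality of $\Z\alpha'$, the element $\alpha'$ is part of a basis of $G'$. Hence, $\pi=1-X^{\alpha'}$ is a prime element of $K[G']$, and it divides $1-X^\alpha$. Regard $f$ as a Laurent polynomial in $Y$. Its highest coefficient is a unit of $K[G']$, all other coefficients are divisible by $\pi$, and the lowest one is not divisible by $\pi^2$. By Eisenstein's criterion, $f$ is irreducible in $K[G_0]$. Thus, $g$ or $h$ is a monomial.
\end{proof}

\begin{lemma}\label{numerical}
Let $D$ be an infinite integral domain, $\Gamma \neq \N_0$ be a numerical monoid, and $a_1,\dots,a_r \in D$ be nonzero. Then there is an indecomposable $f \in D[\Gamma]$ whose coefficients generate the ideal $(a_1,\dots,a_r)$.
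\end{lemma}

\begin{proof}
Let $g=|\N_0\setminus\Gamma|$ and $c=\max(\N_0\setminus\Gamma)$, and let $\overline{K}$ be an algebraic closure of $K$. For $j \geq 1$, let $E_j$ be the $\overline{K}$-vector space of the elements of $\overline{K}[\Gamma]$ of degree at most $j$. Then $\dim E_j \leq j$ because $1 \notin \Gamma$, and $\dim E_j=j+1-g$ if $j \geq c$. Choose $N>2c$ such that $e=\dim E_N=N+1-g$ is larger than $r$.

Let $0<j<N$. One of $j$ and $N-j$ exceeds $c$, so $\dim E_j+\dim E_{N-j} \leq e$. The multiplication map $E_j\times E_{N-j} \to E_N$ takes the same value at $(u,v)$ and $(xu,x^{-1}v)$ for all nonzero $x \in \overline{K}$. Hence, the Zariski closure of its image has dimension at most $e-1$. We identify $E_N$ with $\overline{K}^{\,e}$ by means of the coefficients. It follows that there is a nonzero polynomial $\Phi$ in $e$ variables over $\overline{K}$ that vanishes at each element of $E_N$ which is a product of two nonconstant elements of $\overline{K}[\Gamma]$. After multiplying $\Phi$ by all $e \geq 2$ variables, we may assume that $\Phi$ also vanishes at all monomials.

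Put $a_i=0$ for $r<i<e$. Then
$$\Phi(a_1+bx_1,\dots,a_{e-1}+bx_{e-1},b)$$
is a nonzero polynomial in $x_1,\dots,x_{e-1},b$, because the substitution is birational. As $D$ and $a_1D$ are infinite, this polynomial is nonzero at some point with $x_i \in D$ and $b \in a_1D$. The element $f \in D[\Gamma]$ with coefficients $a_1+bx_1,\dots,a_{e-1}+bx_{e-1},b$ is then indecomposable, and these coefficients generate $(a_1,\dots,a_r)$.
\end{proof}

\begin{theorem}\label{char}
Let $\Gamma$ be a torsion-free monoid whose quotient group $G$ is of type $(0,0,0,\dots)$.
\begin{enumerate}
\item Assume that $\Gamma$ is not isomorphic to $\{0\}$, $\N_0$, or $\Z$, and let $D$ be an integral domain. Then $D[\Gamma]$ is atomic if and only if $D$ is an atomic MCD-domain and $\Gamma$ is an atomic MCD-monoid.
\item If $\Gamma$ is isomorphic to $\{0\}$, $\N_0$, or $\Z$, then there is an integral domain $D$ such that $D[\Gamma]$ is atomic and $D$ is not an MCD-domain.
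\end{enumerate}
\end{theorem}

\begin{proof}
(1) $(\Leftarrow)$ This is Proposition \ref{suff}.

$(\Rightarrow)$ By Lemma \ref{nec}(1), $D$ and $\Gamma$ are atomic. Recall that finite sets generating the same ideal have the same common divisors, and hence the same MCDs. If $\Gamma$ has rank at least two, then Lemmas \ref{ranktwo} and \ref{nec}(2) therefore show that $D$ is an MCD-domain and $\Gamma$ is an MCD-monoid. Otherwise, $G \cong \Z$, and we may assume that $\Gamma$ is a numerical monoid other than $\N_0$. Then $\Gamma$ is affine, so it is an MCD-monoid. If $D$ is finite, it is a field. If $D$ is infinite, it is an MCD-domain by Lemmas \ref{numerical} and \ref{nec}(2).

(2) Take the domain of Theorem \ref{main}, and apply Lemmas \ref{nec}(1) and \ref{laurent}.
\end{proof}

\section{Applications to affine and weakly Krull semigroup rings}

Our results determine completely how the atomicity of an affine semigroup ring depends on the monoid.

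\begin{corollary}\label{four}
Let $D$ be an integral domain. Up to isomorphism, the class of affine monoids $\Gamma$ for which $D[\Gamma]$ is atomic is one of the following:
\begin{enumerate}
\item the empty class,
\item the class consisting of $\{0\}$,
\item the class consisting of $\{0\}$, $\N_0$ and $\Z$,
\item the class of all affine monoids.
\end{enumerate}
Case {\em (4)} holds if and only if $D$ is an atomic MCD-domain, and all four cases occur.
\end{corollary}

\begin{proof}
If $D$ is not atomic, we are in case (1) by Lemma \ref{nec}(1). If $D$ is an atomic MCD-domain, we are in case (4) by Proposition \ref{suff}. If $D$ is atomic but not an MCD-domain, we are in case (2) or (3) by Theorem \ref{char}(1) and Lemma \ref{laurent}. The ring of all algebraic integers and the ring $\Z$ are examples for (1) and (4), respectively. Case (2) occurs by Roitman's example of an atomic domain whose polynomial ring is not atomic \cite{r93}, and case (3) occurs by Theorem \ref{main}.
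\end{proof}

For a weakly Krull domain, one discrete localization is enough to exclude case (3). The proof uses the classical device of an Eisenstein polynomial with prescribed content.

\begin{proposition}\label{dvr}
Let $D$ be a weakly Krull domain such that $D_P$ is a discrete valuation ring for some $P \in X^1(D)$. If $D[X]$ is atomic, then $D$ is an MCD-domain.
\end{proposition}

\begin{proof}
Let $a_0,\dots,a_r \in D$ be nonzero and $I=(a_0,\dots,a_r)$. We may assume that $ID_P=a_0D_P$. Let $Q_1,\dots,Q_m$ be the members of $X^1(D)\setminus\{P\}$ that contain $a_0$. By prime avoidance, there is a $\pi \in P$ that lies neither in $P^2D_P$ nor in any $Q_j$. Put
$$f=a_0X^{r+1}+\pi(a_rX^r+\cdots+a_1X+a_0).$$
Then $f/a_0$ is an Eisenstein polynomial over $D_P$, so $f$ is indecomposable. The coefficients of $f$ generate the ideal $J=a_0D+\pi I$. We have $JD_Q=ID_Q$ for every $Q \in X^1(D)$: both sides equal $a_0D_P$ if $Q=P$, both equal $D_Q$ if $a_0 \notin Q$, and $\pi$ is a unit of $D_Q$ if $Q=Q_j$. Since $dD=\bigcap_{Q\in X^1(D)}dD_Q$ for each nonzero $d \in D$, the ideals $I$ and $J$ have the same common divisors. Thus, $a_0,\dots,a_r$ have an MCD by Lemma \ref{nec}(2).
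\end{proof}

Assume that char$(D)=0$ and $\Gamma \neq \{0\}$. By the main result of Chang, Fadinger and Windisch \cite{cfw22}, $D[\Gamma]$ is weakly Krull exactly when $G$ is of type $(0,0,0,\dots)$ and both $D$ and $\Gamma$ are weakly Krull and UMT. The condition on $G$ is the hypothesis of Theorem \ref{char}, so we obtain the following description.

\begin{corollary}\label{wk}
Let $D$ be an integral domain with char$(D)=0$ and $\Gamma \neq \{0\}$ be a torsion-free monoid with quotient group $G$. If $\Gamma$ is isomorphic to $\N_0$ or $\Z$, assume in addition that $D_P$ is a discrete valuation ring for some $P \in X^1(D)$. Then $D[\Gamma]$ is an atomic weakly Krull domain if and only if
\begin{enumerate}
\item $D$ is a weakly Krull UMT-domain and an atomic MCD-domain,
\item $\Gamma$ is a weakly Krull UMT-monoid and an atomic MCD-monoid, and
\item $G$ is of type $(0,0,0,\dots)$.
\end{enumerate}
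\end{corollary}

\begin{proof}
$(\Leftarrow)$ This follows from the result of \cite{cfw22} just quoted and Proposition \ref{suff}.

$(\Rightarrow)$ By the same result and Lemma \ref{nec}(1), it remains to show that $D$ and $\Gamma$ have MCDs. If $\Gamma$ is isomorphic to $\N_0$ or $\Z$, this is clear for $\Gamma$, and for $D$ it follows from Lemma \ref{laurent} and Proposition \ref{dvr}. In all other cases, Theorem \ref{char}(1) applies.
\end{proof}

\begin{remark}
{\em We do not know whether the assumption on $D_P$ can be omitted in Proposition \ref{dvr} and Corollary \ref{wk}. Nor do we know whether case (3) of Corollary \ref{four} occurs for an integrally closed domain.}
\end{remark}

\end{document}
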